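# Near-optimal rates in the two-parameter heavy-traffic limit for infinite-server queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang and Whitt proved a functional central limit theorem, without a rate, for the elapsed and residual service-time fields of the $G/GI/\infty$ queue. We show that when the arrival limit is Brownian, the Prokhorov error of the whole field in the uniform norm is at most three times that of the arrival process, plus $O(n^{-1/2}\log^3 n)$. The bound is uniform over all service-time distributions. For Poisson or light-tailed renewal input the total error is $O(n^{-1/2}\log^3 n)$, and we prove a lower bound of order $n^{-1/2}\log n$. The best previous rate we know for general service times is $n^{-1/20+\varepsilon}$, for the one-parameter queue length under smoothness assumptions. The main step is a Komlós–Major–Tusnády theorem with polylogarithmic error for arbitrary distributions in any dimension.

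## 1. Introduction

### 1.1 The model

Fix $T<\infty$. The system starts empty. Customers arrive at times $0<\tau_1\le\tau_2\le\cdots$, counted by a process $A$ with $A(T)<\infty$. The service times $\eta_i\ge0$ are i.i.d. and independent of $A$. Their distribution function $F$ is arbitrary, and $F^c=1-F$. On $\Theta=[0,T]\times[0,\infty)$ define
$$X(t,u)=\#\{i:\tau_i\le t,\ \tau_i+\eta_i>u\}.$$
Then $A(t)=X(t,0)$, and the two-parameter processes of Pang and Whitt [PW] are
$$Q^r(t,y)=X(t,t+y),\qquad Q^e(t,y)=X(t,t)-X(t-y,t).$$
The queue length is $X(t,t)$, the departure count is $X(t,0)-X(t,t)$, and the completed work is $\int_0^tX(s,s)\,ds$. An approximation of $X$ in the supremum norm $\|\cdot\|$ therefore approximates all these processes jointly.

For a bounded measurable $g$ on $[0,T]$, with $g=0$ on $(-\infty,0]$, put
$$\Phi g(t,u)=\int\big[g(t)-g(t\wedge(u-y))\big]F(dy).$$
This is $\int_0^tF^c(u-s)\,dg(s)$ integrated by parts. We have $\|\Phi g\|\le2\|g\|$ and $\Phi A=E[X\mid A]$.

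For a finite measure $\kappa$ on $(0,T]$, let $Z_\kappa$ be the centered Gaussian field with
$$E\,Z_\kappa(t,u)Z_\kappa(t',u')=\int_{(0,t\wedge t']}F(u\wedge u'-s)\,F^c(u\vee u'-s)\,\kappa(ds).\tag{1}$$
We identify nondecreasing functions with measures. If $\kappa$ is atomless, we use the continuous version of $Z_\kappa$, which exists for every $F$ (Section 5).

Let $\bar a$ be continuous and nondecreasing with $\bar a(0)=0$. Let $\hat A$ be a continuous process with $\hat A(0)=0$. For a sequence of systems $(A_n,X_n)$ set
$$\hat A_n=\frac{A_n-n\bar a}{\sqrt n},\qquad \hat X_n=\frac{X_n-n\Phi\bar a}{\sqrt n},\qquad \hat X=\Phi\hat A+Z_{\bar a},$$
where $Z_{\bar a}$ is independent of $\hat A$. We measure errors by
$$\pi(U,V)=\inf\{\varepsilon>0:\text{ some coupling has }P(\|U-V\|>\varepsilon)\le\varepsilon\}.$$
This dominates the Lévy–Prokhorov distance for the Skorokhod metric.

### 1.2 Previous results

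The main theorem of [PW] (Theorem 3.2), which builds on Krichagina and Puhalskii [KP], shows that $\hat A_n\Rightarrow\hat A$ implies weak convergence of the scaled fields $Q_n^r$ and $Q_n^e$. It gives no rate. Later work gave distribution-valued limits [RT] and limits for arrival-dependent or weakly dependent service times [PZ1, PZ2]. These results are also qualitative.

The best rate I know for general service times is due to Barbour, Ross and Zheng [BRZ]. They treat the one-parameter queue length, with Poisson or stationary lattice renewal input, under Hölder-type assumptions. In their most favorable case the Lévy–Prokhorov distance is $O(T^{2/5}n^{-1/20+\varepsilon})$.

The field $X$ is essentially the bivariate empirical distribution function of the arrival and departure times. For $N$ i.i.d. points in $\mathbb R^d$, the known unnormalized Gaussian coupling errors are as follows.

- For $d=1$ the error is $O(\log N)$ [KMT].
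- For the uniform law on the square it is $O(\log^2N)$ [T], improved to $O(\log^{3/2}N)$ in the preprint [C]. That preprint lists $d\ge3$ as open even for the uniform law. Beck [B] proved a lower bound of order $(\log N)^{(d-1)/2}$.
- For arbitrary laws it is $N^{1/3}$ up to logarithms [DMR].
- For VC classes of planar sets of bounded perimeter under the uniform law it is $N^{1/4}$ up to logarithms [R]; see also [CY].

Arrival and departure times are dependent, so the results for the square do not apply. The last two bounds correspond to normalized rates $n^{-1/6}$ and $n^{-1/4}$.

### 1.3 New results

Throughout, $C$ denotes an absolute constant, and subscripts show any dependence on parameters. The letter $\beta$ denotes standard Brownian motion.

**Theorem 1.**

**(a)** Let $\hat A=\sigma\,\beta\circ\bar a$ with $\sigma\ge0$. For every $n\ge3$, every arrival process $A_n$ and every $F$,
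$$\pi(\hat A_n,\hat A)\ \le\ \pi(\hat X_n,\hat X)\ \le\ 3\,\pi(\hat A_n,\hat A)+C_\sigma\frac{\log^3\!\big(n(1+\bar a(T))\big)}{\sqrt n}.$$

**(b)** Assume only that $\hat A_n\Rightarrow\hat A$, as in [PW]. Any couplings of $\hat A_n$ with $\hat A$ can be extended so that
$$\|\hat X_n-\hat X\|\le2\|\hat A_n-\hat A\|+O_P(n^{-1/4}\log^{3/2}n),$$
uniformly in $F$. In particular, $\sup_F\pi(\hat X_n,\hat X)\to0$.

**(c)** In the setting of (a), fix $F$ and suppose that $\operatorname{Var}\hat X(T,T)>0$. There is $c>0$ such that, for all large $n$ and every $A_n$,
$$\pi(\hat X_n,\hat X)\ge c\,n^{-1/2}\log n.$$
This holds even for the restrictions to $\{u\ge t\}$, that is, for the field $Q^r$ alone.

Part (b) recovers the queue-length limits of [PW], and it allows $F$ to vary arbitrarily with $n$. Part (a) gives the following explicit rates.

**Corollary 2.** Let $A_n(t)=\mathcal N(n\bar a(t))$, where $\mathcal N$ is an ordinary or stationary renewal process whose interarrival times are positive, with mean $1$ and variance $\sigma^2>0$. Let $\hat A=\sigma\beta\circ\bar a$. The following hold uniformly in $F$.

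1. If the interarrival times have an exponential moment, as for Poisson input, then $\pi(\hat X_n,\hat X)=O(n^{-1/2}\log^3n)$.
2. If they have a finite moment of order $r>2$, then $\pi(\hat X_n,\hat X)=O(n^{-(r-2)/(2r+2)})$.

By Theorem 1(c), the first rate is optimal up to a factor $\log^2n$. I do not determine the exact power of the logarithm. I also do not couple the auxiliary processes that [PW] carries along, namely the sequential empirical process and the split arrival streams. The workload is treated in Section 7.

Theorem 1 rests on the next three results. **In each of them, $N\ge3$ is an integer and $x\ge\log N$.** The coupling may depend on $x$.

**Theorem 3 (arbitrary arrivals).** Let $a$ be continuous and nondecreasing, with $a(0)=0$ and $a(T)\le N$. For any arrival process $A$, put
$$K=\sup_{0\le s<t\le T}\Big|\sqrt{A(t)-A(s)}-\sqrt{a(t)-a(s)}\Big|.$$
On an extension of the probability space of $A$ one can construct the service times and a copy of $Z_a$, each independent of the original space, such that
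$$P\Big(A(T)\le N,\ \ \|X-\Phi A-Z_a\|>C\big(x\log^2N+K\sqrt x\,\log N\big)\Big)\le e^{-x}.$$

**Theorem 4 (a KMT theorem in every dimension).** Let $Y_1,\dots,Y_N$ be independent random points of $\mathbb R^d$ with arbitrary, possibly different, laws. With the coordinatewise order, put
$$\mathcal E(z)=\sum_i\big(\mathbf 1\{Y_i\le z\}-P(Y_i\le z)\big).$$
The points can be coupled with a right-continuous centered Gaussian field $G$, having the covariance of $\mathcal E$, so that
$$P\big(\|\mathcal E-G\|>C_d\,x\log^dN\big)\le e^{-x}.$$

Thus the error is $O(\log^{d+1}N)$. To my knowledge, no polylogarithmic bound was known for general laws when $d=2$, or for the uniform law when $d\ge3$.

**Theorem 5 (a dimension-free coupling).** Let $\xi_1,\dots,\xi_N$ be independent, with values in a finite subset of the Euclidean unit ball of $\mathbb R^m$. Put $S=\sum_i(\xi_i-E\xi_i)$. The $\xi_i$ can be coupled with $G\sim N(0,\operatorname{Cov}S)$ so that, for every $v\in\mathbb R^m$,
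$$P\big(|\langle v,S-G\rangle|>Cx|v|\big)\le e^{-x}.$$

**Sources of the method.** Theorem 5 uses the martingale-embedding approach of Eldan, Mikulincer and Zhai [EMZ], who bound $E|S-G|^2$. The embedding used here is a continuous version of the walk of Lovett and Meka [LM]. The new steps are a spectral cutoff and an exact covariance correction, which give exponential control in each direction.

Two recent results are related. Ruan [Ru] obtains simultaneous $L^2$ coupling bounds for spectral projections. The paper [CCKK] obtains nearly $n^{-1/2}$ rates for probabilities of high-dimensional rectangles, which is a different notion of approximation.

The dyadic factorization in Section 4 is standard in discrepancy theory; see [MNT]. The bisection in Section 5 is modeled on [KMT]. The lower bound is an argument of Erdős–Rényi type.

## 2. Standard tools

**(T1)** A continuous local martingale $M$ with $M_0=0$ satisfies
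$$P\big(\sup_t|M_t|>\sqrt{2bx},\ \langle M\rangle_\infty\le b\big)\le2e^{-x}.$$

**(T2)** *Talagrand's inequality* (see [M]). Let $y_i$ be independent centered vectors in a separable Hilbert space. Suppose $\|y_i\|\le b$ and $\sum_iE\langle w,y_i\rangle^2\le s^2$ for all unit vectors $w$. Then, with probability at least $1-e^{-x}$,
$$\Big\|\sum y_i\Big\|\le C\Big(E\Big\|\sum y_i\Big\|+s\sqrt x+bx\Big).$$

**(T3)** Let $\Gamma$ be a centered Gaussian process with variances at most $\delta^2$, where $\delta\ge1$. Suppose that
$$E|\Gamma(\theta)-\Gamma(\theta')|^2\le|\rho(\theta)-\rho(\theta')|_1$$
for some map $\rho$ into $[0,4N]^d$. Then $\Gamma$ has a version that is a uniformly continuous function of $\rho(\theta)$. For $N\ge3$ and $x\ge\log N$, this version satisfies
$$P(\|\Gamma\|>C_d\,\delta\sqrt x)\le e^{-x}.$$
Indeed, the covering numbers in the canonical metric are at most $(1+4dN/\varepsilon^2)^d$. Dudley's theorem gives the continuity and the bound $E\|\Gamma\|\le C_d\delta\sqrt{\log N}$. Gaussian concentration gives the tail bound. See [GN, Chapter 2].

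We also use the gluing lemma: two couplings on standard Borel spaces with a common marginal can be realized together. Replacing $x$ by a constant multiple changes only the constants in our bounds. Hence union bounds over $N^{C_d}$ events are harmless.

## 3. Proof of Theorem 5

Let $\mathcal V$ be the finite set of values. Replace each $z\in\mathcal V$ by $(z,e_z)/\sqrt2\in\mathbb R^m\oplus\mathbb R^{\mathcal V}$, and project back at the end. We may thus assume that $\mathcal V$ is the vertex set of a simplex in the unit ball. Inequalities between symmetric matrices refer to the positive semidefinite order.

### Step 1. Brownian motion in the simplex

Take independent standard Brownian motions $\beta^1,\dots,\beta^N,\beta',\beta''$ in the ambient space, with filtration $(\mathcal F_t)$.

Start $M^i$ at $E\xi_i$. Let $P^i_t$ be the orthogonal projection onto the direction space of the smallest face containing $M^i_t$, and let $dM^i_t=P^i_t\,d\beta^i_t$. Explicitly, $M^i$ moves as a Brownian motion in its current face until it reaches the relative boundary, and then continues in the smaller face. After finitely many stages it stops at a vertex, at a time $\zeta_i$. The projections $P_t^i$ decrease in $t$ and vanish for $t\ge\zeta_i$.

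A law on the vertices of a simplex is determined by its mean. Since $M^i$ is a bounded martingale, we may take $\xi_i=M^i_\infty$. Set
$$S_t=\sum_i(M^i_t-M^i_0),\qquad \Sigma_t=\sum_iP^i_t,\qquad B_t=E\Sigma_t.$$
Then $S_\infty=S$, $d\langle S\rangle_t=\Sigma_t\,dt$, and $\operatorname{Cov}S=\int_0^\infty B_t\,dt$.

The process $|M^i_t|^2-\int_0^t\operatorname{tr}P^i_s\,ds$ is a martingale, and $\operatorname{tr}P_s^i\ge1$ before $\zeta_i$. Hence
$$E[(\zeta_i-t)^+\mid\mathcal F_t]\le1.\tag{2}$$
Let $\gamma$ be progressively measurable with $0\le\gamma_s\le\mathbf 1\{s<\zeta_i\}$, and put $q_t=\int_t^\infty\gamma_s\,ds$. The identity $q_t^k=k\int_t^\infty\gamma_sq_s^{k-1}ds$, together with (2) and induction, gives
$$E[q_t^k\mid\mathcal F_t]\le k!\,E[q_t\mid\mathcal F_t]\le k!\qquad(k\ge1).\tag{3}$$

### Step 2. A spectral cutoff

We have $P^i_{t+2}\le P^i_t\mathbf 1\{\zeta_i>t+2\}$. By (2), $P(\zeta_i>t+2\mid\mathcal F_t)\le1/2$. Therefore
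$$B_{t+2}\le B_t/2.$$
Let $\Pi_t$ be the spectral projection of $B_t$ for the interval $[x,\infty)$. It is deterministic. Since $B_0\le NI$ and $x>1$, we have $\Pi_t=0$ for $t\ge t_0:=2\log_2(2N)$. Note that $t_0\le6x$.

Put $R_t=(B_t+xI)^{-1}$. Inversion reverses the order, so
$$R_{t+2}-R_t\ \ge\ (B_t/2+xI)^{-1}-(B_t+xI)^{-1}\ \ge\ \tfrac12B_t(B_t+xI)^{-2}.$$
The integral of the left side telescopes, and $0\le R_t\le I/x$. Hence
$$\int_0^\infty B_t(B_t+xI)^{-2}\,dt\le\frac4xI.$$
For $0\le b<x$ we have $b\le4x^2b/(b+x)^2$. For $b\ge x$ we have $1/b\le4b/(b+x)^2$. Consequently
$$\int_0^\infty(I-\Pi_t)B_t\,dt\le16x\,I,\qquad\int_0^\infty\Pi_tB_t^{-1}\,dt\le\frac{16}x\,I,\tag{4}$$
where the inverse is taken on the range of $\Pi_t$.

### Step 3. Construction of the Gaussian vector

We suppress $t$ in the notation. Define
$$\Lambda=\int_0^\infty e^{-rB}\,\Pi(\Sigma-B)\Pi\,e^{-rB}\,dr,\qquad H=\Lambda B^{1/2},\qquad U=\Pi B^{1/2}+H.$$
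These processes are bounded and progressively measurable, and they vanish after $t_0$. The matrix $\Lambda=\Pi\Lambda\Pi$ is symmetric and solves the Lyapunov equation $B\Lambda+\Lambda B=\Pi(\Sigma-B)\Pi$. Therefore
$$UU^\top=\Pi B+B\Lambda+\Lambda B+HH^\top=\Pi\Sigma\Pi+HH^\top.$$
It follows that the martingale
$$\tilde S_t=\int_0^t\Pi\,dS+\int_0^tH\,d\beta'$$
has $d\langle\tilde S\rangle=UU^\top dt$.

Let $U^+$ be the Moore–Penrose inverse of $U$, and put
$$\tilde\beta=\int U^+\,d\tilde S+\int(I-U^+U)\,d\beta''.$$
By Lévy's characterization, $\tilde\beta$ is an $(\mathcal F_t)$-Brownian motion. Moreover $\tilde S=\int U\,d\tilde\beta$, because $\int(I-UU^+)\,d\tilde S$ has zero quadratic variation.

Let $G'$ be a centered Gaussian vector with covariance $\int_0^\infty(I-\Pi)B\,dt$, independent of everything else. Define
$$G=\int_0^\infty\Pi B^{1/2}\,d\tilde\beta+G'.$$
The integrand is deterministic, so $G\sim N(0,\operatorname{Cov}S)$. By construction,
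$$S-G=\int_0^\infty H\,d\tilde\beta-\int_0^\infty H\,d\beta'+\int_0^\infty(I-\Pi)\,dS-G'.\tag{5}$$
This coupling does not depend on $v$. Now fix a unit vector $v$.

### Step 4. The first two terms of (5)

In direction $v$, each of these terms has quadratic variation $\|H^\top v\|_2^2$. Here $\|\cdot\|_2$ is the norm of vector-valued functions in $L^2(dt)$. We have $H^\top v=\sum_i(y_i-Ey_i)$, where
$$y_i(t)=\int_0^\infty B^{1/2}e^{-rB}\,\Pi P^i\Pi\,e^{-rB}v\,dr.$$
The processes $y_i$ are independent and adapted, and $y_i(t)=0$ for $t\ge\zeta_i$.

For every vector $w$ we have $\int_0^\infty|\Pi e^{-rB}B^{1/2}w|^2dr=|\Pi w|^2/2$. Applying Cauchy–Schwarz to $\langle w,y_i(t)\rangle$ gives
$$|y_i(t)|^2\le\frac12\int_0^\infty|P^i\Pi e^{-rB}v|^2\,dr.\tag{6}$$
We use (6) to bound the three quantities in (T2).

*Size of the summands.* Dropping $P^i$ in (6) gives $|y_i(t)|^2\le\frac14\langle v,\Pi B^{-1}v\rangle$. By (4), $\|y_i\|_2\le2/\sqrt x$. Hence $\|y_i-Ey_i\|_2\le4/\sqrt x$.

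*The mean.* Since $\sum_iE(P^i)^2=B$, inequality (6) gives
$$\sum_iE|y_i(t)|^2\le\frac12\int_0^\infty\langle v,\Pi Be^{-2rB}v\rangle\,dr=\frac14|\Pi_tv|^2.\tag{7}$$
Hence $E\|H^\top v\|_2^2\le t_0/4\le3x/2$.

*The weak variance.* Let $w$ be a deterministic function with $\|w\|_2=1$. Since $\int_0^{\zeta_i}(1+\zeta_i-t)^{-2}dt\le1$, Cauchy–Schwarz gives
$$\langle w,y_i\rangle_{L^2}^2\le\int_0^\infty|w(t)|^2\,|y_i(t)|^2\,\big(1+(\zeta_i-t)^+\big)^2dt.$$
By (3), the last factor has conditional mean at most $5$ given $\mathcal F_t$. With (7), this yields $\sum_iE\langle w,y_i\rangle_{L^2}^2\le5/4$.

Now (T2) gives
$$P\big(\|H^\top v\|_2^2>Cx\big)\le e^{-x}.\tag{8}$$

### Step 5. The last two terms of (5)

In direction $v$, the third term has quadratic variation $\sum_iq^i$, where
$$q^i=\int_0^\infty|P^i_t(I-\Pi_t)v|^2\,dt.$$
The $q^i$ are independent, and $\sum_iEq^i\le16x$ by (4). By (3),
$$Ee^{q^i/2}\le1+Eq^i\sum_{k\ge1}2^{-k}\le e^{Eq^i}.$$
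Markov's inequality then gives
$$P\Big(\sum_iq^i>34x\Big)\le e^{-x}.\tag{9}$$
Finally, $\langle v,G'\rangle$ is Gaussian with variance at most $16x$, by (4).

Apply (T1) with (8) and (9) to the three stochastic integrals in (5), and the Gaussian tail bound to $G'$. This gives
$$P(|\langle v,S-G\rangle|>Cx)\le10e^{-x}.$$
Running the construction with $4x$ in place of $x$ proves the theorem. ∎

## 4. Proof of Theorem 4

**Normalizing the marginals.** Let $m_j(s)=\sum_iP(Y_{ij}\le s)$. With independent uniform variables $\vartheta_{ij}$ on $(0,1)$, put
$$Y'_{ij}=m_j(Y_{ij}-)+\vartheta_{ij}\big(m_j(Y_{ij})-m_j(Y_{ij}-)\big).$$
This is $N$ times the randomized probability integral transform for the distribution function $m_j/N$. Hence $\sum_iP(Y'_{ij}\le s)=s$ for $0\le s\le N$. Also, almost surely, $Y_{ij}\le s$ is equivalent to $Y'_{ij}\le m_j(s)$ for all $s$.

It suffices to treat the points $Y'_i$ and then compose both fields with $(m_1,\dots,m_d)$. So we assume
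$$Y_i\in(0,N]^d,\qquad\sum_iP(Y_{ij}\le s)=s\quad(0\le s\le N).$$
Then $E|\mathcal E(z)-\mathcal E(z')|^2\le|z-z'|_1$. By (T3), the Gaussian field with this covariance has a continuous version on $[0,N]^d$.

**Coupling on the grid.** Let $k=\lfloor\log_2N\rfloor+1$. Consider the dyadic intervals $(j2^l,(j+1)2^l]\subset(0,2^k]$ with $0\le l<k$. Each point of $(0,N]$ lies in exactly $k$ of them. Each interval $(0,z]$ with integer $z\le N$ is a disjoint union of at most $k$ of them.

Let $\mathcal D$ be the family of $d$-fold products of these intervals, and put
$$\xi_i=k^{-d/2}\big(\mathbf 1\{Y_i\in D\}\big)_{D\in\mathcal D}.$$
These are independent unit vectors with finitely many values.

For $z\in\{0,\dots,N\}^d$, write the box $\prod_j(0,z_j]$ as a disjoint union of a family $\mathcal D_z\subset\mathcal D$ with at most $k^d$ members. Put $v_z=k^{d/2}\sum_{D\in\mathcal D_z}e_D$. Then
$$\mathcal E(z)=\langle v_z,S\rangle,\qquad|v_z|\le k^d.$$
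Apply Theorem 5 with a multiple of $x$, and take a union bound over the grid. This gives Gaussian grid values with the correct covariance such that
$$\max_{z\in\{0,\dots,N\}^d}|\mathcal E(z)-G(z)|\le C_d\,x\log^dN$$
with probability at least $1-e^{-x}/3$. By gluing, extend the $\xi_i$ to the points $Y_i$, and the grid values to a continuous field $G$.

**Between grid points.** We have
$$|\mathcal E(z)-\mathcal E(\lfloor z\rfloor)|\le d+d\max_{j,l}\#\{i:Y_{ij}\in(l,l+1]\}.$$
Each of these $dN$ counts is a sum of independent Bernoulli variables with total mean $1$. It therefore exceeds $s$ with probability at most $e^{e-1-s}$. So the right side is at most $C_dx$ with probability at least $1-e^{-x}/3$.

Apply (T3) on each unit cube, with $\delta^2=d$, and take a union bound. This gives $\sup_z|G(z)-G(\lfloor z\rfloor)|\le C_d\sqrt x$ with probability at least $1-e^{-x}/3$. Adding the three bounds proves the theorem. ∎

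## 5. Replacing the arrival measure by its fluid limit

Conditionally on the arrivals, Theorem 4 approximates $X-\Phi A$ by $Z_A$. We must pass from $Z_A$ to $Z_a$. Running a single Kiefer process with the two clocks $A$ and $a$ would typically cost $N^{1/4}$. We use a different coupling.

In this section $\mu$ and $\nu$ are measures on $(0,T]$ of mass at most $N$, the measure $\nu$ is atomless, and
$$K=\sup_{I=(s,t]}\big|\sqrt{\mu(I)}-\sqrt{\nu(I)}\big|.$$

**Lemma 6.** There are linear isometries $J_\mu$ of $L^2(\mu)$ and $J_\nu$ of $L^2(\nu)$ into a common separable Hilbert space $\mathcal H$ such that, for every interval $I=(s,t]$,
$$|J_\mu\mathbf 1_I-J_\nu\mathbf 1_I|\le C(1+K)\log N.$$

*Proof.* Let $k=\lceil\log_2N\rceil$. Bisect $(0,T]$ repeatedly into half-open intervals of equal $\nu$-mass, to depth $k$. Each leaf of the resulting tree has $\nu$-mass at most $1$. Take orthonormal vectors $h_*$ and $h_I$, with one $h_I$ for each internal node $I$.

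Fix $\kappa\in\{\mu,\nu\}$. For a node $I$ with children $I_0,I_1$, choose $\alpha\in[0,\pi/2]$ such that
$$\big(\sqrt{\kappa(I_0)},\sqrt{\kappa(I_1)}\big)=\sqrt{\kappa(I)}\,(\cos\alpha,\sin\alpha).$$
Take $\alpha=\pi/4$ if $\kappa(I)=0$. Starting from $e_{(0,T]}=h_*$, define
$$e_{I_0}=\cos\alpha\;e_I+\sin\alpha\;h_I,\qquad e_{I_1}=\sin\alpha\;e_I-\cos\alpha\;h_I.$$
At each level the vectors $e_I$ are orthonormal. Put $b_I^\kappa=\sqrt{\kappa(I)}\,e_I$ and $c_I^\kappa=\sqrt{\kappa(I)}\sin\alpha\cos\alpha$. Then
$$b^\kappa_{I_0}=\cos^2\!\alpha\;b^\kappa_I+c^\kappa_Ih_I,\qquad b^\kappa_{I_1}=\sin^2\!\alpha\;b^\kappa_I-c^\kappa_Ih_I.\tag{10}$$
In particular $b^\kappa_{I_0}+b^\kappa_{I_1}=b^\kappa_I$. So $\mathbf 1_I\mapsto b_I^\kappa$ defines an isometry on the span of the indicators of tree intervals. Extend it to $J_\kappa$ by mapping the orthogonal complement isometrically into an additional orthogonal summand.

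Now compare the two constructions. For $\nu$ the angle is always $\pi/4$. Let $\alpha$ be the angle for $\mu$ at $I$. The numbers $p=\sqrt{\mu(I_0)}$ and $q=\sqrt{\mu(I_1)}$ are both within $K$ of $r=\sqrt{\nu(I)/2}$. Reading $0/0$ as $0$, we get
$$\big|\cos^2\alpha-\tfrac12\big|\,|b_I^\mu|=\frac{|p^2-q^2|}{2\sqrt{p^2+q^2}}\le\frac{|p-q|}{\sqrt2}\le\sqrt2K.$$
Also, $c_I^\mu=pq/\sqrt{p^2+q^2}$ lies between $p/\sqrt2$ and $q/\sqrt2$, while $c_I^\nu=r/\sqrt2$. Thus $|c_I^\mu-c_I^\nu|\le K/\sqrt2$. By (10), for $j=0,1$,
$$|b^\mu_{I_j}-b^\nu_{I_j}|\le\tfrac12|b^\mu_I-b^\nu_I|+\tfrac52K.$$
At the root the difference is at most $K$. By induction it is at most $5K$ at every node.

Each interval $(0,t]$ is a disjoint union of at most $k$ tree intervals and a subset of one leaf $L$. That subset contributes at most $\sqrt{\mu(L)}+\sqrt{\nu(L)}\le K+2$. Finally, $\mathbf 1_{(s,t]}=\mathbf 1_{(0,t]}-\mathbf 1_{(0,s]}$. ∎

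**Lemma 7.** The field $Z_\nu$ has a version in $C([0,T]\times[0,\infty])$. It can be coupled with a right-continuous version of $Z_\mu$ so that, for $x\ge\log N$,
$$P\big(\|Z_\mu-Z_\nu\|>C(1+K)\sqrt x\log N\big)\le e^{-x}.$$

*Proof.* For $\theta=(t,u)$ and $y\ge0$, the set $I_\theta(y)=\{s\in(0,t]:s+y>u\}$ is a half-open interval, possibly empty. Let $\mathbb W$ be an isonormal Gaussian process on $L^2(F;\mathcal H)$. For $\kappa\in\{\mu,\nu\}$ put
$$g^\kappa_\theta(y)=J_\kappa\mathbf 1_{I_\theta(y)},\qquad Z_\kappa(\theta)=\mathbb W\Big(g^\kappa_\theta-\int g_\theta^\kappa\,dF\Big).$$
Because $J_\kappa$ is an isometry, the covariance of this field is
$$\int_{(0,t\wedge t']}\big[F^c(u\vee u'-s)-F^c(u-s)F^c(u'-s)\big]\kappa(ds),$$
which equals (1).

Subtracting the $F$-mean is a contraction. Hence
$$E|Z_\kappa(\theta)-Z_\kappa(\theta')|^2\le\int\kappa\big(I_\theta(y)\,\triangle\, I_{\theta'}(y)\big)F(dy)\le|\rho_\kappa(\theta)-\rho_\kappa(\theta')|_1,$$
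where
$$\rho_\kappa(t,u)=\Big(\kappa((0,t]),\ \int F(u-s)\,\kappa(ds)\Big).$$
The map $\rho_\mu$ is right-continuous. The map $\rho_\nu$ is continuous, because a convolution with an atomless measure is atomless. So (T3) provides the stated versions.

By the same contraction and Lemma 6, the standard deviations of $Z_\mu-Z_\nu$ are at most $\delta=C(1+K)\log N$. The coordinates of $\rho_\mu$ and $\rho_\nu$ are nondecreasing, so (T3) applies to $Z_\mu-Z_\nu$ with $\rho=2(\rho_\mu+\rho_\nu)$. This gives the bound. ∎

## 6. Proofs of the queueing results

### Proof of Theorem 3

First let $A$ be deterministic, with $A(T)\le N$. Apply Theorem 4 with $d=2$ to the independent points
$$Y_i=(\tau_i,\ \tau_i+\eta_i),\qquad i\le A(T).$$
Add deterministic points, which contribute nothing to $\mathcal E$, to bring their number to $N$. On $\Theta$ we have $X-\Phi A=-\mathcal E$, and the covariance of this field is (1) with $\kappa=A$. So the service times can be coupled with $Z_A$ in such a way that
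$$P(\|X-\Phi A-Z_A\|>Cx\log^2N)\le e^{-x}/2.$$
Glue this to the coupling of Lemma 7, taken with $\mu=A$, $\nu=a$, and $2x$ in place of $x$. All the fields are right-continuous. They are therefore determined by their values on a fixed countable set, and gluing applies. This proves the theorem for deterministic $A$.

For random $A$ the couplings must be chosen measurably. Finite arrival configurations $\alpha$ form a standard Borel space. Consider pairs $(\alpha,\mathsf P)$, where $\mathsf P$ is a probability measure on $\mathbb R_+^{\mathbb N}\times C([0,T]\times[0,\infty])$ such that:

- its marginals are $F^{\otimes\mathbb N}$ and the law of $Z_a$;
- it gives probability at most $e^{-x}$ to the exceptional event of the theorem when $A=\alpha$.

These pairs form a Borel set [K, Theorem 17.25]. Every section over $\alpha$ is nonempty: use the coupling above if $\alpha(T)\le N$, and the product coupling otherwise. The Jankov–von Neumann theorem [K, Theorem 18.1] gives a universally measurable selection $\alpha\mapsto\mathsf P_\alpha$.

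Given the original probability space, sample $((\eta_i),Z_a)$ from $\mathsf P_A$. The two marginals of $\mathsf P_A$ do not depend on $A$. Hence each of $(\eta_i)$ and $Z_a$ is independent of the original space. Averaging over $A$ gives the bound. ∎

### Proof of Theorem 1

Given a coupling of $\hat A_n$ and $\hat A$, put $R=\sqrt n\,\|\hat A_n-\hat A\|$. Apply Theorem 3 with $a=n\bar a$, and set $\hat X=\Phi\hat A+n^{-1/2}Z_a$. This field has the required law, and
$$\sqrt n\,\|\hat X_n-\hat X\|\le2R+\|X_n-\Phi A_n-Z_a\|.\tag{11}$$
Write $n_*=n(1+\bar a(T))$ and $\ell=\log n_*$.

**Part (a).** The left inequality holds because $\hat X_n(\cdot,0)=\hat A_n$ and $\hat X(\cdot,0)=\hat A$.

For the right inequality we may assume $\pi(\hat A_n,\hat A)<1$. Take $\varepsilon$ with $\pi(\hat A_n,\hat A)<\varepsilon<1$, and a coupling with $P(R>\varepsilon\sqrt n)\le\varepsilon$.

The process $\sqrt n\hat A$ has the law of $\sigma\beta\circ a$. Take a union bound over the increments of $\beta$ between integers in $[0,n_*]$ and over its oscillations on unit intervals. With probability at least $1-1/n$, this gives
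$$\sqrt n\,|\hat A(t)-\hat A(s)|\le C\sigma\sqrt\ell\,\big(1+\sqrt{a(t)-a(s)}\big)\qquad(0\le s<t\le T).$$
Work on the event where this holds and $R\le\varepsilon\sqrt n$. For every $I=(s,t]$,
$$|A_n(I)-a(I)|\le C\sigma\sqrt\ell\sqrt{a(I)}+\big(2R+C\sigma\sqrt\ell\big).$$
In particular $A_n(T)\le N:=\lceil C_\sigma n_*\rceil$, for a suitable $C_\sigma\ge1$.

For nonnegative numbers, $|p-q|\le b\sqrt q+c$ implies $|\sqrt p-\sqrt q|\le b+\sqrt c$. Indeed, if $\delta=|\sqrt p-\sqrt q|>0$, then dividing by $\sqrt p+\sqrt q$ gives $\delta\le b+c/\delta$. Therefore
$$K\le\sqrt{2R}+C_\sigma\sqrt\ell.$$
Use Theorem 3 with this $N$ and with $x=\log N$. By (11), outside an event of probability at most $\varepsilon+2/n$,
$$\sqrt n\,\|\hat X_n-\hat X\|\le2R+C_\sigma\big(\ell^3+\sqrt R\,\ell^{3/2}\big)\le3R+C'_\sigma\ell^3\le3\varepsilon\sqrt n+C'_\sigma\ell^3.$$
Letting $\varepsilon\downarrow\pi(\hat A_n,\hat A)$ proves (a).

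**Part (b).** Take $N=\lceil n_*\rceil$ and $x=\log N$. Since $\|\hat A_n\|=O_P(1)$, we have $P(A_n(T)>N)\to0$. The inequality $|\sqrt p-\sqrt q|^2\le|p-q|$ gives $K^2\le2\sqrt n\,\|\hat A_n\|$, so $K=O_P(n^{1/4})$. Theorem 3 and (11) now give the stated bound, and none of these estimates involves $F$.

Since $\hat A$ is continuous, Skorokhod's representation theorem provides couplings with $\|\hat A_n-\hat A\|\to0$. This proves the last assertion.

**Part (c).** The process $t\mapsto X_n(t,T)=Q_n^r(t,T-t)$ is nondecreasing. Its Gaussian approximation
$$V_n(t)=n\,\Phi\bar a(t,T)+\sqrt n\,\hat X(t,T)$$
is continuous and has independent increments. Its mean is nondecreasing, with final value $nq$, where $q=\Phi\bar a(T,T)$. Its final variance is $nv$, where $v=\operatorname{Var}\hat X(T,T)>0$.

Put
$$\gamma=\frac{v}{2(2q+1)^2},\qquad k=\Big\lceil\frac{n}{\gamma\log n}\Big\rceil,\qquad h=\frac nk.$$
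Then $h\le\gamma\log n$ and $h\sim\gamma\log n$. Partition $[0,T]$ into $k$ intervals on each of which the increment of $V_n$ has variance $vh$. At least $k/2$ of these increments have mean at most $2qh$.

A standard normal variable is below $-z$ with probability at least $e^{-z^2}$ when $z$ is large. So, for large $n$, each of these increments is at most $-h$ with probability at least
$$\exp\big(-(2q+1)^2h/v\big)\ge n^{-1/2}.$$
By independence, with probability tending to $1$ some increment is at most $-h$. On that event $V_n$ is at distance at least $h/2$ from every nondecreasing function. Hence, in every coupling,
$$\sup_{t\le T}|\hat X_n(t,T)-\hat X(t,T)|\ge\frac{h}{2\sqrt n}$$
with probability tending to $1$. This proves (c). ∎

### Proof of Corollary 2

Let $R(L)=\sup_{s\le L}|\mathcal N(s)-s-\sigma\beta(s)|$. For ordinary renewal processes, Csörgő, Horváth and Steinebach [CHS] construct couplings with the following properties. The constants depend on the interarrival law.

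- Under an exponential moment, $P(R(L)>c_1\log L+z)\le c_2e^{-c_3z}$.
- Under a moment of order $r>2$, $P(R(L)>z)\le c_1Lz^{-r}$ for $c_2L^{1/r}\le z\le c_3\sqrt{L\log L}$.

Take $L=n_*$. In the first case let $z$ be a large multiple of $\log n$, and in the second let $z=n^{3/(2r+2)}$. Then $\pi(\hat A_n,\hat A)$ is $O(n^{-1/2}\log n)$ and $O(n^{-(r-2)/(2r+2)})$ respectively.

In the stationary case, let $D$ be the first arrival time. Run an independent Brownian motion $\beta'$ on $[0,D]$, followed by the coupling above. The additional error is at most $1+D+\sigma\sup_{[0,D]}|\beta'|$. This has an exponential moment in the first case and a moment of order $r-1$ in the second, so the same bounds hold.

Now apply Theorem 1(a). ∎

## 7. The workload

The remaining workload in [PW] is $W^r(t,y)=W(t,t+y)$, where $W(t,u)=\int_u^\infty X(t,z)\,dz$. Define $\hat W_n$ and $\hat W$ by applying the same integral to $\hat X_n$ and $\hat X$.

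**Corollary 8.** Fix $F$ and assume $\hat A_n\Rightarrow\hat A$. Take couplings with $\|\hat X_n-\hat X\|=O_P(\varepsilon_n)$, where $\varepsilon_n\to0$.

1. If $E\eta_1^r<\infty$ for some $r>2$, then $\|\hat W_n-\hat W\|=O_P(\varepsilon_n^{1-2/r})$.
2. If $\eta_1$ has an exponential moment, then $\|\hat W_n-\hat W\|=O_P(\varepsilon_n\log(1/\varepsilon_n))$.

For Poisson input these errors are $O_P(n^{1/r-1/2}\log^3n)$ and $O_P(n^{-1/2}\log^4n)$.

*Proof.* Let $z\ge T$. The definition of $\Phi$ gives $\sup_t|\Phi g(t,z)|\le2\|g\|F^c(z-T)$.

Given $A_n$, the process $(X_n-\Phi A_n)(\cdot,z)$ is a martingale with final variance at most $A_n(T)F^c(z-T)$. Similarly, $Z_{\bar a}(\cdot,z)$ is a martingale with final variance at most $\bar a(T)F^c(z-T)$. The variables $\|\hat A_n\|$ and $A_n(T)/n$ are bounded in probability. Doob's and Markov's inequalities therefore give, for any deterministic $b=b_n\ge0$,
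$$\int_{T+b}^\infty\sup_t\big(|\hat X_n(t,z)|+|\hat X(t,z)|\big)\,dz=O_P\Big(\int_b^\infty\sqrt{F^c(z)}\,dz\Big).$$
Hence $\hat W$ is well defined, and
$$\|\hat W_n-\hat W\|=O_P\Big((T+b)\,\varepsilon_n+\int_b^\infty\sqrt{F^c(z)}\,dz\Big).$$
In case 1 the integral is $O(b^{1-r/2})$, and we take $b=\varepsilon_n^{-2/r}$. In case 2 we take $b$ to be a large multiple of $\log(1/\varepsilon_n)$. ∎

**Remark.** Theorem 3.2(b) of [PW] states the workload limit under a finite mean only, but a stronger moment assumption is necessary. Take $\tau_i=i/n$ and $T=1$. Then
$$W_n(1,1)=\sum_{i\le n}\eta_i-\sum_{i\le n}\eta_i\wedge(1-i/n),$$
and the second sum has variance at most $n$. So tightness of $\hat W_n(1,1)$ implies tightness of $n^{-1/2}\sum_{i\le n}(\eta_i-E\eta_i)$. By the converse to the central limit theorem, this forces $E\eta_1^2<\infty$.
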